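\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
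\renewcommand{\Im}{\operatorname{Im}}

\title[Global regularity and the Feller property of affine processes]{Global regularity and the Feller property of affine processes on general state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine process, regularity, Feller property, generalized Riccati equation, positive maximum principle}
\subjclass[2020]{60J25, 60J35}

\begin{document}

\begin{abstract}
Affine Markov processes on an arbitrary Borel set $D\subset\RR^d$ are known to be regular, and their Fourier-Laplace transform obeys generalized Riccati equations until it first vanishes. We show that the transform never vanishes, so that the Riccati equations hold for all times, and that every affine process extends to a Feller process on the closure of $D$, with the test functions as a core. The second statement answers a question of Cuchiero and Teichmann. We also prove the converse: on a closed state space, an operator with affine L\'evy-Khintchine coefficients generates an affine process if and only if it satisfies the positive maximum principle and its jumps lie in the recession cone. No convexity, moment or path assumptions are made. Regularity and the Feller property need the affine form of the characteristic function only for small times.
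\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a stochastically continuous, time-homogeneous Markov process with transition kernel $p_t(x,d\xi)$ on $D\subset\RR^d$, and let $\cU$ consist of those $u\in\CC^d$ for which $x\mapsto e^{\scal{u}{x}}$ is bounded on $D$. One says that $X$ is affine if, for suitable functions $\Phi$ and $\psi$,
\begin{equation}\label{Eq:affine}
\int_D e^{\scal{u}{\xi}}\,p_t(x,d\xi)=\Phi(t,u)\,e^{\scal{\psi(t,u)}{x}}
\end{equation}
for all $t\ge0$, $x\in D$ and $u\in\cU$. Familiar examples are L\'evy and Ornstein-Uhlenbeck processes, continuous-state branching processes with immigration \citep{Kawazu1971} and Wishart processes \citep{Bru1991}.

For $D=\Rplus^m\times\RR^n$ the theory is complete, by the work of \citet{Duffie2003} and \citet{KST2011}. An affine process is regular, that is, $\Phi$ and $\psi$ have time derivatives at $t=0$ which depend continuously on $u$. It is a Feller process. The function $\Phi$ has no zeros, and $(\log\Phi,\psi)$ solves generalized Riccati equations on the whole half-line. Finally, the processes correspond bijectively to admissible sets of L\'evy-Khintchine parameters.

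Of these four statements, the first has been extended to arbitrary state spaces. \citet{KST2013} proved that every c\`adl\`ag affine process on a Borel set is regular. \citet{CT2013} showed that a c\`adl\`ag version always exists and gave a second proof. Both articles obtain the Riccati equations only up to the first zero of $\Phi(\cdot,u)$. The Feller property is posed as an open problem in \citep{CT2013}, and again by \citet{KM2015}. It is known for proper convex cones \citep{CFMT2011,CKMT2016}, and \citet{Veerman2011} proved it for a class of convex sets subject to an analyticity condition.

Zeros of $\Phi$ are a difficulty even on the cone $S_d^+$ of positive semidefinite matrices, where \citet{Mayerhofer2012} excluded them when the diffusion coefficient is zero or invertible. For the passage from parameters to processes, \citet{SV2010} derive the affine transform formula on closed convex sets, assuming moment conditions on the jumps and well-posedness of the martingale problem. On the other hand, \citet{KL2018} found Markov chains with affine characteristics whose characteristic function does vanish.

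In this article we prove all four statements on an arbitrary state space. We work with the larger class of \emph{locally affine} processes, for which \eqref{Eq:affine} is required only for imaginary $u$ and small $t$. Theorem~\ref{Thm:main} shows that every such process is regular and extends to a Feller process on the closure of $D$, and that on a closed set these processes correspond bijectively to the operators with affine coefficients that satisfy the positive maximum principle. Theorem~\ref{Thm:global} shows that a locally affine process is affine exactly when its jumps lie in the recession cone of the closed convex hull of $D$, and that in this case $\Phi$ never vanishes. The condition on the jumps is automatic when $D$ is connected. In particular, the restriction on the diffusion coefficient in \citep{Mayerhofer2012} can be dropped. We do not attempt to rewrite the maximum principle as a list of inequalities for specific sets $D$.

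The proofs do not rely on the earlier regularity theorems, but they build on several earlier ideas. The telescoping argument in the proof of Theorem~\ref{Thm:main} is an analytic version of the discrete-time martingale argument of \citep{KST2013}. The splitting of $\psi$ into a linear and a holomorphic part follows \citep{Duffie2003,KST2011}. The use of the maximum principle for existence, and of holomorphy for the study of zeros, appears in \citep{SV2010}. The integer-valued functions of Lemma~\ref{Lem:counter} are the jump counters that \citep{KL2018} introduced on compact sets. The main new steps are a uniqueness theorem for the forward equation that needs only local solutions of the Riccati equations (Lemma~\ref{Lem:forward}), and an argument showing that zeros of the transform cannot move in time and therefore cannot appear (Proposition~\ref{Prop:noexplosion}).

\section{Definitions and Preliminaries}

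Throughout, $D\subset\RR^d$ is a Borel set whose affine hull is $\RR^d$, and $E$ is its closure. We fix affinely independent points $x^0,\dots,x^d\in D$ and let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates, so that $\ell=\sum_j\ell(x^j)\lambda_j$ for every affine function $\ell$. The pairing $\scal{\cdot}{\cdot}$ is bilinear on $\CC^d$, and $e_u(x)=e^{\scal{u}{x}}$. We write $C_c^\infty$ for $C_c^\infty(\RR^d)$ and fix $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ near the origin and to $0$ outside the unit ball. The letter $K$ denotes constants that may change from line to line.

Let $X$ be a Markov process on $D$ with sub-probability transition kernel $p_t(x,d\xi)$, the missing mass being sent to a cemetery $\delta$. We use only that $p_0(x,\set{x})=1$ and that the operators $P_tf(x)=\int_Df(\xi)\,p_t(x,d\xi)$ form a semigroup on the bounded Borel functions. Put
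\[
\cU_k=\Big\{u\in\CC^d:\sup_{x\in D}\Re\scal{u}{x}\le k\Big\},\qquad\cU=\bigcup_{k\in\NN}\cU_k .
\]
Each $\cU_k$ is closed and convex.

\begin{defn}\label{Def:affine}
The process $X$ is \emph{affine} if
\begin{enumerate}[(i)]
\item $t\mapsto p_t(x,\cdot)$ is weakly continuous for each $x\in D$, and
\item for all $t\ge0$ and $u\in\cU$ there are $\Phi(t,u)\in\CC$ and $\psi(t,u)\in\CC^d$ such that \eqref{Eq:affine} holds for all $x\in D$.
\end{enumerate}
It is \emph{locally affine} if
\begin{enumerate}
\item[(i$'$)] $t\mapsto p_t(x,\cdot)$ is weakly continuous at $t=0$ for each $x\in D$, and
\item[(ii$'$)] for each $\rho>0$ there is $t_\rho>0$ such that the conclusion of (ii) holds for $t\le t_\rho$ and $u\in i\RR^d$ with $|u|\le\rho$.
\end{enumerate}
\end{defn}

\begin{rem}
The first notion is that of \citep{KST2013}, without the assumption of c\`adl\`ag paths. The second is strictly weaker. The chain on $\set{0,1}$ that jumps from $1$ to $0$ at unit rate has $P_te_u(0)=1$ and $P_te_u(1)=1-e^{-t}+e^{u-t}$. It is locally affine, but \eqref{Eq:affine} fails at $(t,u)=(\log2,i\pi)$; compare \citep{KL2018}.
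\end{rem}

For $u\in\cU$ we set
\[
\sigma(u)=\inf\set{t\ge0:P_te_u(x)=0\text{ for some }x\in D}.
\]
For an affine process this is the first zero of $\Phi(\cdot,u)$. We look for continuous functions $\phi(\cdot,u)$ and $\psi(\cdot,u)$ on $[0,\sigma(u))$ such that
\begin{equation}\label{Eq:transform}
P_te_u(x)=\exp\big(\phi(t,u)+\scal{\psi(t,u)}{x}\big),\qquad\phi(0,u)=0,\quad\psi(0,u)=u .
\end{equation}
There is at most one such pair, since the exponent at $x=x^j$ is a continuous logarithm of $P_te_u(x^j)$. As in \citep{KST2013}, $X$ is called \emph{regular} if these functions exist for every $u\in\cU$ and have right derivatives $F(u)$ and $R(u)$ at $t=0$ that are continuous on each $\cU_k$.

The geometry of $D$ enters through the convex cones
\[
\cB=\Big\{v\in\RR^d:\sup_{x\in D}\scal{v}{x}<\infty\Big\},\qquad
D_\infty=\set{\xi\in\RR^d:\scal{v}{\xi}\le0\text{ for all }v\in\cB}.
\]
Thus $\cU=\cB+i\RR^d$, and $D_\infty$ is the recession cone of the closed convex hull of $D$. Let $V$ be the linear span of $\cB$, let $\Pi$ be the orthogonal projection onto $V$, and put $\Pi^\perp=I-\Pi$. An affine function that is bounded above or below on $D$ has its gradient in $V$, and so depends on $x$ only through $\Pi x$.

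Let $\cB^\circ\ne\emptyset$ be the interior of $\cB$ relative to $V$, and $\cU^\circ=\cB^\circ+i\RR^d$. We have $\cB^\circ+\cB\subset\cB^\circ$. For $v$ in a compact subset of $\cB^\circ$ there are $K,\varepsilon>0$ with
\begin{equation}\label{Eq:coercive}
\scal{v}{x}\le K-\varepsilon|\Pi x|\qquad(x\in E).
\end{equation}
Indeed, the convex function $v\mapsto\sup_E\scal{v}{\cdot}$ is locally bounded on $\cB^\circ$, and we may evaluate it at $v+\varepsilon\Pi x/|\Pi x|$.

We need a measure of how far the process moves in time $t$. Let $g_0(\xi)=(1-|\xi|^2)\chi(\xi)$ and $g_i(\xi)=\xi_i\chi(\xi)$ for $1\le i\le d$, and define
\[
\Lambda_t^j(f)=\int_Df(\xi-x^j)\,p_t(x^j,d\xi)-f(0),\qquad N(t)=t+\sum_{i,j=0}^d|\Lambda^j_t(g_i)| .
\]
Under (i$'$) we have $N(t)\to0$ as $t\downarrow0$. Since
\[
-\Lambda^j_t(g_0)\ge1-p_t(x^j,D)+\int_D(1\wedge|\xi-x^j|^2)\,p_t(x^j,d\xi),
\]
Taylor's formula gives, for $f\in C^2(\RR^d)$,
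\begin{equation}\label{Eq:Lambda}
|\Lambda_t^j(f)|\le KN(t)\Big(\sup_{D-x^j}|f|+\|f\|_{C^2(\set{|\xi|\le1})}\Big).
\end{equation}
Note that $P_te_u(x^j)=e_u(x^j)(1+\Lambda^j_t(e_u))$.

\begin{prop}\label{Prop:theta}
Let $X$ be locally affine and let $Q$ be a bounded subset of some $\cU_k$. There are $t_0,K>0$ such that for $t\le t_0$, $u\in Q$ and $x\in D$,
\begin{equation}\label{Eq:theta}
P_te_u(x)=e_u(x)\,e^{\theta(t,u,x)},\qquad\theta(t,u,x):=\sum_{j=0}^d\lambda_j(x)\log\big(1+\Lambda_t^j(e_u)\big),
\end{equation}
with the principal branch of the logarithm. Moreover,
\[
|\theta(t,u,x)|\le KN(t)(1+|x|),\qquad|\Re\theta(t,u,x)|\le KN(t)(1+|\Pi x|).
\]
\end{prop}

\begin{proof}
Let $|u|\le\rho$ on $Q$. By \eqref{Eq:Lambda} we can choose $t_0\le t_{2\rho}$ such that $|\Lambda^j_t(e_u)|\le KN(t)\le1/2$ for $t\le t_0$ and all $u\in\cU_k$ with $|u|\le2\rho$. On this range $\theta$ is defined and satisfies the first bound. Fix $t$ and $x$, and let $\kappa(u)$ be the quotient of $P_te_u(x)$ by $e_u(x)e^{\theta(t,u,x)}$.

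For imaginary $u$, condition (ii$'$) says that $P_te_u/e_u$ is the exponential of an affine function. At the points $x^j$ this function differs from $\theta$ by integer multiples of $2\pi i$. Hence $\kappa(u)$ belongs to the countable set of numbers $\exp(2\pi i\sum_jn_j\lambda_j(x))$ with $n_j\in\mathbb Z$. As $\kappa$ is continuous and $\kappa(0)\ge0$, we get $\kappa(iy)=1$ for $|y|\le2\rho$.

For $u=v+iy\in Q$, the function $\zeta\mapsto\kappa(iy+\zeta v)$ is continuous on the half-disc $\set{|\zeta|\le1,\Re\zeta\ge0}$, holomorphic inside, and equal to $1$ on the diameter. By reflection it is constant, which proves \eqref{Eq:theta}. Finally, $\scal{v}{x}+\Re\theta(t,u,x)\le k$ on $D$, so $\Re\theta$ depends on $x$ only through $\Pi x$. This gives the second bound.
\end{proof}

We shall use the following results from \citet[Ch.~4, Thms.~5.4, 2.2 and 4.2]{EK1986}. Let $\cA$ be a densely defined linear operator on $C_0(E)$ that satisfies the positive maximum principle. Extend functions in $C_0(E)$ by zero to the one-point compactification $E\cup\set{\delta}$.
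\begin{enumerate}
\item[(E1)] For every initial law, the martingale problem for $\cA$ has a c\`adl\`ag solution in $E\cup\set{\delta}$.
\item[(E2)] If $1-\cA$ has dense range, then the closure of $\cA$ generates a Feller semigroup, that is, a strongly continuous positive contraction semigroup on $C_0(E)$.
\item[(E3)] If the one-dimensional marginals of a solution are always determined by the initial law, then so is the law of the solution.
\end{enumerate}

\section{Main Results}

\subsection{Definition and consequences of admissibility}

A \emph{parameter set} is a family $(A(x),B(x),C(x),\nu(x,d\xi))_{x\in\RR^d}$ that depends affinely on $x$. Here $A(x)$ is a symmetric matrix, $B(x)=b+\beta x$ is a vector, $C(x)$ is a real number, and $\nu(x,\cdot)$ is a signed Radon measure on $\RR^d\setminus\set{0}$ whose variation integrates $1\wedge|\xi|^2$. With $h(\xi)=\xi\mathbf 1_{\set{|\xi|\le1}}$ we put
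\begin{equation}\label{Eq:generator}
\begin{split}
\cA f(x)={}&\tfrac12\tr\big(A(x)\nabla^2f(x)\big)+\scal{B(x)}{\nabla f(x)}-C(x)f(x)\\
&+\int\big(f(x+\xi)-f(x)-\scal{h(\xi)}{\nabla f(x)}\big)\,\nu(x,d\xi).
\end{split}
\end{equation}
The symbol of $\cA$ is
\begin{equation}\label{Eq:symbol}
\begin{split}
S(x,u)&=\tfrac12\scal{u}{A(x)u}+\scal{B(x)}{u}-C(x)+\int\big(e^{\scal{u}{\xi}}-1-\scal{h(\xi)}{u}\big)\,\nu(x,d\xi)\\
&=:F(u)+\scal{R(u)}{x},
\end{split}
\end{equation}
and the \emph{generalized Riccati equations} are
\begin{equation}\label{Eq:Riccati}
\partial_t\phi=F(\psi),\quad\phi(0)=0,\qquad\partial_t\psi=R(\psi),\quad\psi(0)=u .
\end{equation}
We write $\cA^0$, $S^0$ and $R^0$ for the objects obtained by deleting $C$ and restricting $\nu$ to $\set{|\xi|\le1}$.

\begin{defn}
A parameter set is \emph{admissible} if $\cA$ satisfies the positive maximum principle on $E$: whenever $f\in C_c^\infty$, $x\in E$ and $f(x)=\sup_Ef\ge0$, we have $\cA f(x)\le0$.
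\end{defn}

In this case the restriction of $\cA f$ to $E$ depends only on that of $f$. Until the end of Section~\ref{Sec:aux} we fix an admissible parameter set, and we put $\bar\nu=\sum_j\nu(x^j,\cdot)$.

\begin{lem}\label{Lem:basic}
\begin{enumerate}[(i)]
\item For $x\in E$, the matrix $A(x)$ is positive semidefinite, $C(x)\ge0$, and $\nu(x,\cdot)$ is a positive measure carried by $E-x$. All three depend only on $\Pi x$, and $\nu(x,\cdot)\le K(1+|\Pi x|)\,\bar\nu$.
\item For $u\in\cU_k$ and $\xi\in\supp\bar\nu$ we have $\Re\scal{u}{\xi}\le k+K|u|$. The functions $F$ and $R$ are defined on $\cU$ and continuous on each $\cU_k$.
\item $\cA$ maps $C_c^\infty$ into $C_0(E)$, and $\sup_E|\cA f|\le K_\rho\|f\|_{C^2}$ if $f$ is supported in $\set{|x|\le\rho}$.
\item $\cA^0$ satisfies the positive maximum principle on $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $f$ vanishes near $x$ and $f\le0$ on $E$, then $\int f(x+\xi)\,\nu(x,d\xi)\le0$. This gives the sign and the support of $\nu(x,\cdot)$. For $A(x)$, test with $-\scal{a}{\cdot-x}^2\chi((\cdot-x)/r)$ and let $r\to0$. For $C(x)$, test with $\chi((\cdot-x)/r)$ and let $r\to\infty$. Affine functions that are nonnegative on $E$ depend only on $\Pi x$. In particular $\nu(x,\cdot)=\sum_j\lambda_j(\Pi x)\nu(x^j,\cdot)$, which gives the bound.

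(ii) By (i), $\bar\nu$ is carried by $\bigcup_j(E-x^j)$. This gives the inequality, and dominated convergence gives the rest.

(iii) The function $\cA f$ is continuous, and the bound is clear for $|x|\le\rho+1$. For $x\in E$ with $|x|>\rho+1$,
\[
|\cA f(x)|\le K\|f\|_\infty(1+|\Pi x|)\,\bar\nu(\set{\xi:|x+\xi|\le\rho}).
\]
The last factor is bounded and tends to $0$ as $|x|\to\infty$. If it is nonzero, there is $\xi\in\supp\bar\nu$ with $|x+\xi|\le\rho$. For fixed $v\in\cB^\circ$, (ii) then gives $-\scal{v}{x}\le\scal{v}{\xi}+\rho|v|\le K$, so $|\Pi x|$ is bounded by \eqref{Eq:coercive}.

(iv) Let $f(x)=\sup_Ef$ and $g=(f-f(x))\chi(\cdot-x)$. Then $\cA^0g(x)=\cA g(x)\le0$, and
\[
\cA^0f(x)-\cA^0g(x)=\int_{|\xi|\le1}(1-\chi(\xi))\big(f(x+\xi)-f(x)\big)\,\nu(x,d\xi)\le0 .\qedhere
\]
\end{proof}

\begin{lem}\label{Lem:truncated}
There is $\tau>0$ with the following property. For each $x\in E$ there is an $E$-valued semimartingale $(Y_t)_{t\le\tau}$, starting at $x$, with differential characteristics $B(Y)$, $A(Y)$ and $\mathbf 1_{\set{|\xi|\le1}}\nu(Y,d\xi)$, such that
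\begin{equation}\label{Eq:expmoment}
\EE\Big[\exp\Big(3\sup_{t\le\tau}|Y_t|\Big)\Big]<\infty .
\end{equation}
Moreover, $\beta^\top V\subset V$.
\end{lem}

\begin{proof}
By Lemma~\ref{Lem:basic}(iv) and (E1), the martingale problem for $\cA^0$ has a solution $Y$ starting at $x$. For $n>|x|$ let $\tau_n$ be the first time at which $|Y_t|\ge n$ or $|Y_{t-}|\ge n$, where $|\delta|=\infty$. Take $f\in C_c^\infty$ with $0\le f\le1$ that equals $1$ exactly on the closed ball of radius $n+1$. Then $\cA^0f=0$ on the ball of radius $n$, so $\EE[f(Y_{t\wedge\tau_n})]=1$ and $|Y_{t\wedge\tau_n}|\le n+1$. Up to $\tau_n$ the martingale property therefore extends to all smooth functions, and $Y$ is a semimartingale with the stated characteristics \citep[Thm.~II.2.42]{JS2003}.

Let $\omega(x)=(1+|x|^2)^{1/2}$. The coefficients grow linearly and the jumps are bounded, so there is $K_0>0$ with $\cA^0e^{a\omega}\le K_0\,\omega\,e^{a\omega}$ on $E$ for $4\le a\le5$. Put $\tau=1/K_0$. Then $\exp((5-K_0t)\omega(Y_t))$, stopped at $\tau\wedge\tau_n$, is a supermartingale. The maximal inequality gives $\PP(\tau_n\le\tau)\le e^{5\omega(x)-4n}$. Hence $Y$ stays in $E$ on $[0,\tau]$ and \eqref{Eq:expmoment} holds.

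It follows that $\EE[Y_t]=e^{t\beta}x+\int_0^te^{s\beta}b\,ds$. For $v\in\cB$, the quantity $\EE\scal{v}{Y_t}$ is bounded above uniformly in $x\in E$, so $e^{t\beta^\top}v\in\cB$ for $t\le\tau$. Differentiation at $t=0$ gives $\beta^\top v\in V$.
\end{proof}

The two lemmas show that $\Pi^\perp R(u)=M\Pi^\perp u$ with $M=\Pi^\perp\beta^\top$. Write $u\in\cU^\circ$ as $u=z+w$, with $z$ in the tube $\cT=\cB^\circ+iV$ and $w\in iV^\perp$. The equation for $\psi$ becomes
\begin{equation}\label{Eq:split}
w'=Mw,\qquad z'=\Pi R(z+w).
\end{equation}
The function $\Pi R(z+w)$ is continuous, and it is holomorphic in $z$, hence locally Lipschitz in $z$. So for $u\in\cU^\circ$ the system \eqref{Eq:Riccati} has a unique maximal solution with $\psi$ in $\cU^\circ$. Its lifetime $T(u)$ is bounded away from zero on compact subsets of $\cU^\circ$.

\subsection{Auxiliary Results}\label{Sec:aux}

A \emph{solution of the forward equation} is a family $(\mu_t)_{t\ge0}$ of finite signed measures on $E$, vaguely continuous and locally bounded in total variation, such that
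\[
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(\cA f)\,ds\qquad(f\in C_c^\infty).
\]

\begin{lem}\label{Lem:forward}
Let $(\mu_t)$ be a solution of the forward equation.
\begin{enumerate}[(i)]
\item Let $a:[0,t]\to\CC$ and $u:[0,t]\to\cU^\circ$ be $C^1$ curves with $\Pi^\perp(u'+R(u))=0$, and put $H_s=e^{a(s)}e_{u(s)}$. Then
\[
\mu_t(H_t)-\mu_0(H_0)=\int_0^t\mu_s\Big(\big(a'(s)+\scal{u'(s)}{\cdot}+S(\cdot,u(s))\big)H_s\Big)\,ds .
\]
\item If $u\in\cU^\circ$ and $t<T(u)$, then $\mu_t(e_u)=e^{\phi(t,u)}\mu_0(e_{\psi(t,u)})$, where $(\phi,\psi)$ solves \eqref{Eq:Riccati}.
\item If $\mu_0=0$, then $\mu_t=0$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\chi_n=\chi(\cdot/n)$. By Lemma~\ref{Lem:basic}(iii), $s\mapsto\mu_s(\chi_nH_s)$ is continuously differentiable, with derivative $\mu_s((\partial_s+\cA)(\chi_nH_s))$. We have
\[
(\partial_s+\cA)(\chi_nH_s)=\big[\chi_n\,\big(a'+\scal{u'}{x}+S(x,u)\big)+r_n\big]H_s,
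\]
where
\begin{multline*}
r_n=\tfrac12\tr\big(A(x)\nabla^2\chi_n(x)\big)+\scal{B(x)+A(x)u}{\nabla\chi_n(x)}\\
+\int\Big(e^{\scal{u}{\xi}}\big(\chi_n(x+\xi)-\chi_n(x)\big)-\scal{h(\xi)}{\nabla\chi_n(x)}\Big)\,\nu(x,d\xi).
\end{multline*}
The product $|B(x)||\nabla\chi_n(x)|$ is bounded uniformly in $n$ and $x$. By Lemma~\ref{Lem:basic}(ii), the integrand is at most $K(1\wedge|\xi|^2)$ in modulus. Hence $|r_n|\le K(1+|\Pi x|)$ on $E$, and $r_n\to0$ pointwise. By the hypothesis on $u$, the term $a'+\scal{u'}{x}+S(x,u)$ obeys the same bound. Since $|H_s(x)|\le Ke^{-\varepsilon|\Pi x|}$ by \eqref{Eq:coercive}, we can let $n\to\infty$ by dominated convergence.

(ii) Apply (i) with $a(s)=\phi(t-s,u)$ and $u(s)=\psi(t-s,u)$.

(iii) Fix $t>0$ and $w\in iV^\perp$, and put $w_s=e^{(t-s)M}w$ for $0\le s\le t$. Call $s$ \emph{good} if $\mu_s(e_{z+w_s})=0$ for all $z\in\cT$. Then $0$ is good. Take a closed ball $O\subset\cT$ and $\eta>0$ such that $T(z+w_s)>\eta$ for all $z\in O$ and $s\le t$.

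Suppose that $r$ is good and that $r\le s\le(r+\eta)\wedge t$. By \eqref{Eq:split} we have $\Pi^\perp\psi(s-r,z+w_s)=w_r$. So (ii), applied to $(\mu_{r+\cdot})$, gives $\mu_s(e_{z+w_s})=0$ for $z\in O$. This function of $z$ is holomorphic on the connected set $\cT$, so $s$ is good. After finitely many steps we find that $t$ is good. As $w$ was arbitrary, the Fourier transform of the finite measure $e_v\mu_t$ vanishes for $v\in\cB^\circ$. Hence $\mu_t=0$.
\end{proof}

\begin{prop}\label{Prop:Feller}
The closure of $(\cA,C_c^\infty)$ generates a Feller semigroup on $C_0(E)$, and the martingale problem for $\cA$ is well-posed.
\end{prop}

\begin{proof}
By (E1) the martingale problem has solutions. Their marginals, restricted to $E$, solve the forward equation. Uniqueness follows from Lemma~\ref{Lem:forward}(iii) and (E3).

Let $\mu$ be a finite signed measure that annihilates $(1-\cA)C_c^\infty$. Then $e^t\mu$ solves the forward equation. Applying (E1) to the normalized positive and negative parts of $\mu$, we obtain another solution with initial value $\mu$, whose total variation never exceeds $\|\mu\|$. The two solutions agree, so $e^t\|\mu\|\le\|\mu\|$ and $\mu=0$. Thus $1-\cA$ has dense range, and (E2) applies.
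\end{proof}

\begin{prop}\label{Prop:transform}
The Feller semigroup $(P_t)$ of Proposition~\ref{Prop:Feller} has the following properties.
\begin{enumerate}[(i)]
\item Its kernel is weakly continuous in $t$.
\item The function $\sigma$ is bounded away from zero on bounded subsets of each $\cU_k$. For $u\in\cU$ there is a solution $(\phi,\psi)$ of \eqref{Eq:Riccati} on $[0,\sigma(u))$, with $\psi$ in $\cU$, such that \eqref{Eq:transform} holds for all $x\in E$.
\item If $\sigma(u)<\infty$, then this solution is unbounded.
\end{enumerate}
\end{prop}

\begin{proof}
For $u\in\cU^\circ$ and $t<T(u)$, formula \eqref{Eq:transform} follows from Lemma~\ref{Lem:forward}(ii). We shall often use that if \eqref{Eq:transform} holds and $u\in\cU_k$, then
\begin{equation}\label{Eq:range}
\sup_{x\in E}\Re\scal{\psi(t,u)}{x}\le k+|\phi(t,u)| .
\end{equation}

\emph{Step 1: bounded solutions do not leave $\cU^\circ$.} Let $v\in\cB^\circ$. By Lemma~\ref{Lem:truncated} we have $\scal{B(x)}{v}=\scal{B(\Pi x)}{v}$, and $\scal{v}{\xi}$ is bounded above on $\supp\bar\nu$. Together with Lemma~\ref{Lem:basic}(i) and \eqref{Eq:coercive}, this yields constants $K_1,K_2>0$ with
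\[
S(x,rv)\le Kr(1+|\Pi x|)\le K_1-K_2\,r\scal{v}{x}\qquad(0<r\le1,\ x\in E).
\]
Lemma~\ref{Lem:forward}(i), with $a(s)=K_1(t-s)$ and $u(s)=e^{-K_2(t-s)}v$, gives
\begin{equation}\label{Eq:Lyapunov}
P_te_v(x)\le\exp\big(K_1t+e^{-K_2t}\scal{v}{x}\big).
\end{equation}
Now let $\Re u=v$, and suppose that $T=T(u)$ is finite and $(\phi,\psi)$ is bounded on $[0,T)$. By \eqref{Eq:range} and Lemma~\ref{Lem:basic}(ii), the derivative of $(\phi,\psi)$ is bounded, so $\psi(t)$ tends to some $u^*$ as $t\uparrow T$. From $|P_te_u|\le P_te_v$ and \eqref{Eq:Lyapunov} we get $\Re u^*-e^{-K_2T}v\in\cB$. Hence $u^*\in\cU^\circ$, which contradicts the maximality of $T$.

\emph{Step 2: a uniform time of existence.} Fix $k$ and $\rho$. Let $K_3$ bound $|F|+|R|$ on $\set{u\in\cU_{k+1}:|u|\le\rho+1}$, and put $t_0=1/(K_3+1)$. Let $u\in\cU^\circ\cap\cU_k$ with $|u|\le\rho$. As long as $|\phi|+|\psi-u|\le1$, we have $|\phi'|+|\psi'|\le K_3$ by \eqref{Eq:range}. By Step~1, $T(u)>t_0$, and on $[0,t_0]$ the solution is $K_3$-Lipschitz with $\psi$ in $\cU_{k+1}$.

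For an arbitrary $u\in\cU_{k-1}$ with $|u|\le\rho-1$, apply this to $u+v/n$, with $v\in\cB^\circ$ and $n$ large. By the Arzel\`a-Ascoli theorem and the continuity of $F$ and $R$ on $\cU_{k+1}$, a subsequence converges to a solution of \eqref{Eq:Riccati} on $[0,t_0]$. Formula \eqref{Eq:transform} passes to the limit by dominated convergence.

\emph{Step 3: conclusion.} Since $P_{s+t}e_u=P_s(P_te_u)$, Step~2 and bounded convergence show that $t\mapsto P_te_u(x)$ is continuous on $[s,s+t_0]$ for every $s$, hence on $\Rplus$. L\'evy's continuity theorem gives (i).

Let $[0,T^*)$ be the maximal interval carrying a solution of \eqref{Eq:Riccati} that satisfies \eqref{Eq:transform}. Then $T^*\le\sigma(u)$. Suppose that $T^*<\infty$. If the solution were bounded, we could continue it beyond $T^*$, using \eqref{Eq:range}, Step~2 and $P_{s+t}e_u=e^{\phi(s,u)}P_te_{\psi(s,u)}$. So it is unbounded. Then one of the continuous functions $t\mapsto P_te_u(x^j)$ vanishes at $T^*$, for otherwise their logarithms would be bounded on $[0,T^*]$. Hence $T^*=\sigma(u)$, and (ii) and (iii) follow.
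\end{proof}

\subsection{Affine processes are regular Feller processes}

We now start from a process instead of a parameter set. The next lemma takes the place of any assumption on the paths.

\begin{lem}\label{Lem:far}
Let $X$ be locally affine and $\rho>0$. There are $r,t_0,K>0$ such that
\[
p_t(x,\set{|\xi|\le\rho})\le KN(t)\qquad(t\le t_0,\ x\in D,\ |x|\ge r).
\]
\end{lem}

\begin{proof}
Fix $v\in\cB^\circ$ and apply Proposition~\ref{Prop:theta} to $Q=\set{v+iy:|y|\le1}$. Abbreviate $\theta(y)=\theta(t,v+iy,x)$, and note that $\theta(0)$ is real. The probability measure $m(d\xi)=e_v(\xi)\,p_t(x,d\xi)/P_te_v(x)$ has characteristic function
\[
\widehat m(y)=\exp\big(i\scal{y}{x}+\theta(y)-\theta(0)\big)\qquad(|y|\le1).
\]
Thus $1-|\widehat m(y)|^2\le KN(t)(1+|\Pi x|)$. Averaging over $|y|\le1$ gives
\begin{equation}\label{Eq:concentration}
(m\otimes m)(\set{|\xi-\xi'|\ge1})\le KN(t)(1+|\Pi x|).
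\end{equation}

Suppose that $m(\set{|\xi|\le\rho+1})\ge3/4$. Then $\Re\widehat m(y)\ge\frac34\cos1-\frac14>0$ for $|y|\le1/(\rho+1)$. On this ball the continuous argument $\scal{y}{x}+\Im\theta(y)$ of $\widehat m$ therefore stays in $(-\pi/2,\pi/2)$. Taking $y=x/((\rho+1)|x|)$, we obtain
\[
\frac{|x|}{\rho+1}-KN(t)(1+|x|)<\frac\pi2 .
\]
This is false when $t$ is small and $|x|$ is large.

For such $t$ and $x$ we thus have $m(\set{|\xi|>\rho+1})>1/4$, and \eqref{Eq:concentration} gives $m(\set{|\xi|\le\rho})\le KN(t)(1+|\Pi x|)$. By \eqref{Eq:coercive} and Proposition~\ref{Prop:theta}, $P_te_v(x)\le Ke^{-\varepsilon|\Pi x|/2}$ for small $t$. The claim follows from
\[
p_t(x,\set{|\xi|\le\rho})\le e^{\rho|v|}\,m(\set{|\xi|\le\rho})\,P_te_v(x).\qedhere
\]
\end{proof}

\begin{thm}\label{Thm:main}
\begin{enumerate}[(a)]
\item Let $X$ be a locally affine process on $D$. There is exactly one admissible parameter set whose Feller semigroup has the transition probabilities $p_t(x,\cdot)$ for all $x\in D$. In particular, $X$ extends to a Feller process on $E$ whose generator has $C_c^\infty$ as a core. The process $X$ is regular, with $F$ and $R$ given by \eqref{Eq:symbol}, and the Riccati equations hold on $[0,\sigma(u))$ for all $u\in\cU$.
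\item Conversely, for every admissible parameter set the martingale problem is well-posed, and its solution is a locally affine Feller process on $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (b) is contained in Propositions~\ref{Prop:Feller} and~\ref{Prop:transform}. For (a) we shall find an admissible parameter set such that $(p_t(x,\cdot))_{t\ge0}$ solves the forward equation for each $x\in D$. By Lemma~\ref{Lem:forward}(iii), $p_t(x,\cdot)$ is then the Feller kernel, and the remaining assertions follow from Proposition~\ref{Prop:transform}. The parameters are unique, because the values $\cA f(x^j)=\lim_{t\downarrow0}(P_tf(x^j)-f(x^j))/t$ for $f\in C_c^\infty$ determine them.

\emph{Step 1: difference quotients.} Let $f\in C_c^\infty$, and write $f(x)=\int\hat f(y)e^{i\scal{y}{x}}dy$. Put $q_t(x,y)=e^{-i\scal{y}{x}}P_te_{iy}(x)-1$. Then
\begin{align*}
P_tf(x)-f(x)&=\int\hat f(y)e^{i\scal{y}{x}}q_t(x,y)\,dy,\\
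\Lambda^j_t(f(x+\cdot))&=\int\hat f(y)e^{i\scal{y}{x}}q_t(x^j,y)\,dy .
\end{align*}
Let $x$ range over a bounded subset of $D$ and let $t$ be small. The function $-q_t(x,\cdot)$ is negative definite, so $|q_t(x,\cdot)|^{1/2}$ is subadditive. With Proposition~\ref{Prop:theta} this gives
\[
|q_t(x,y)|\le2(1+|y|^2)\sup_{|y'|\le1}|q_t(x,y')|\le KN(t)(1+|y|^2)\qquad(y\in\RR^d).
\]
The same proposition shows that $q_t(x,y)-\sum_j\lambda_j(x)q_t(x^j,y)=O(N(t)^2)$ for bounded $y$. By dominated convergence,
\begin{equation}\label{Eq:quotient}
P_tf(x)-f(x)=\sum_j\lambda_j(x)\Lambda^j_t(f(x+\cdot))+o(N(t)),
\end{equation}
uniformly on bounded subsets of $D$. Using Lemma~\ref{Lem:far} for large $x$, we also obtain, for small $t$,
\begin{equation}\label{Eq:uniform}
\sup_D|P_tf-f|\le KN(t).
\end{equation}

\emph{Step 2: a limit operator.} By \eqref{Eq:Lambda}, the functionals $\Lambda_t^j/N(t)$ are uniformly bounded on the separable Banach space $C_0^2(\RR^d)$. Choose $t_n\downarrow0$ along which they converge weak-$*$ to functionals $\Lambda^j$, and along which $t_n/N(t_n)\to a\in[0,1]$. The definition of $N$ gives
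\begin{equation}\label{Eq:normalization}
a+\sum_{i,j}|\Lambda^j(g_i)|=1 .
\end{equation}
The operators $f\mapsto(x\mapsto\Lambda^j(f(x+\cdot)))$ are translation invariant, map $C_c^\infty$ to continuous functions, and satisfy the positive maximum principle on $\RR^d$. By the theorem of \citet{Courrege1965}, such an operator has the form \eqref{Eq:generator} with constant coefficients. Therefore
\[
\cG f(x):=\sum_j\lambda_j(x)\Lambda^j(f(x+\cdot))
\]
is the operator of a parameter set.

Put $f_n=(P_{t_n}f-f)/N(t_n)$. The translates $f(x+\cdot)$ with $|x|\le r$ form a compact subset of $C_0^2(\RR^d)$. So \eqref{Eq:quotient} and \eqref{Eq:uniform} show that $f_n\to\cG f$ boundedly on $D$ and uniformly on bounded subsets of $D$.

Suppose that $f(x)=\sup_Ef\ge0$ for some $x\in E$. For $x'\in D$ with $|x'-x|\le1$,
\[
\cG f(x')\le\frac{f(x)-f(x')}{N(t_n)}+\varepsilon_n ,
\]
where $\varepsilon_n\to0$ does not depend on $x'$. Letting first $x'\to x$ and then $n\to\infty$, we get $\cG f(x)\le0$. Thus the parameter set of $\cG$ is admissible.

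\emph{Step 3: $a>0$.} For $x\in D$ and $L\in\NN$ the semigroup property gives
\begin{equation}\label{Eq:telescope}
P_{Lt_n}f(x)-f(x)=N(t_n)\sum_{l=0}^{L-1}P_{lt_n}f_n(x).
\end{equation}
Suppose that $a=0$, and take $L=L_n=\lceil1/N(t_n)\rceil$. Then $L_nt_n\to0$ and $L_nN(t_n)\to1$. By (i$'$), the left side of \eqref{Eq:telescope} tends to $0$, and the averages $L_n^{-1}\sum_{l<L_n}p_{lt_n}(x,\cdot)$ tend weakly to the unit mass at $x$. So the right side tends to $\cG f(x)$. Hence $\cG f(x)=0$ for all $f$ and all $x\in D$. Taking $x=x^j$ shows that $\Lambda^j$ vanishes on $C_c^\infty$, which contradicts \eqref{Eq:normalization}.

\emph{Step 4: the forward equation.} Put $\cA=\cG/a$, fix $t>0$, and take $L=L_n=\lfloor t/t_n\rfloor$. By \eqref{Eq:uniform}, $s\mapsto P_sg(x)$ is continuous for $g\in C_c^\infty$, and hence for $g\in C_0(E)$. The function $s\mapsto P_s1(x)$ is monotone. All these functions are Riemann integrable. So the measures $t_n\sum_{l<L_n}p_{lt_n}(x,\cdot)$ converge to $\int_0^tp_s(x,\cdot)\,ds$ vaguely on $E$ and in total mass, hence weakly. Letting $n\to\infty$ in \eqref{Eq:telescope}, we obtain
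\[
P_tf(x)-f(x)=\int_0^tP_s\cA f(x)\,ds .\qedhere
\]
\end{proof}

\subsection{The Fourier-Laplace transform has no zeros}

It remains to decide when $\sigma(u)=\infty$. We say that an admissible parameter set has \emph{recessive jumps} if $\bar\nu$ is carried by $D_\infty$. Equivalently, $\nu(x,\cdot)$ is carried by $D_\infty$ for all $x\in E$. We first describe how this can fail.

\begin{lem}\label{Lem:counter}
If an admissible parameter set does not have recessive jumps, then there is an affine function $\ell$ with $\set{0,1}\subset\ell(D)\subset\ell(E)\subset\set{0,1,2,\dots}$ such that
\[
\nu\big(x,\set{\xi:\ell(x+\xi)=0}\big)>0\qquad\text{for all $x\in E$ with $\ell(x)=1$.}
\]
\end{lem}

\begin{proof}
Let $r_j$ be the density of $\nu(x^j,\cdot)$ with respect to $\bar\nu$, and put $r(x,\xi)=\sum_j\lambda_j(x)r_j(\xi)$. Then $\nu(x,d\xi)=r(x,\xi)\,\bar\nu(d\xi)$. Apply Lemma~\ref{Lem:basic}(i) at the points of a countable dense subset of $E$, and use that $E$ is closed. We find that $\bar\nu$-almost every $\xi$ has the following properties: $r(x^j,\xi)>0$ for some $j$, and for all $x\in E$,
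\begin{equation}\label{Eq:step}
r(x,\xi)\ge0,\qquad\text{and}\qquad r(x,\xi)>0\ \Longrightarrow\ x+\xi\in E .
\end{equation}

Fix such a $\xi$. The difference $\kappa(\xi)=r(x+\xi,\xi)-r(x,\xi)$ does not depend on $x$. If $\kappa(\xi)\ge0$, then \eqref{Eq:step} gives $x^j+n\xi\in E$ for all $n\in\NN$, so $\xi\in D_\infty$. If $\kappa(\xi)<0$, put $\ell_\xi=r(\cdot,\xi)/|\kappa(\xi)|$. From any point of $E$ where $\ell_\xi>0$, the step $\xi$ leads to a point of $E$ and lowers $\ell_\xi$ by one. Since $\ell_\xi\ge0$ on $E$, it takes only integer values there, and among them $0$ and $1$. As $D$ is dense in $E$, these two values are also taken on $D$.

Only countably many affine functions are integer-valued at $x^0,\dots,x^d$. So there is an $\ell$ with $\ell_\xi=\ell$ for all $\xi$ in a set of positive $\bar\nu$-measure. For these $\xi$, and for $\ell(x)=1$, we have $r(x,\xi)>0$ and $\ell(x+\xi)=0$.
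\end{proof}

The next proposition is the core of this subsection. When $u$ lies on the boundary of $\cU$, as it usually does in the case of the characteristic function, the transform need not be holomorphic near $u$. We therefore treat the large jumps as a bounded forcing term, and represent the solution through the process of Lemma~\ref{Lem:truncated}, which has exponential moments.

\begin{prop}\label{Prop:noexplosion}
Let an admissible parameter set have recessive jumps, and let $T<\infty$. Then every solution $(\phi,\psi)$ of \eqref{Eq:Riccati} on $[0,T)$ with $\psi$ in $\cU$ is bounded.
\end{prop}

\begin{proof}
For $u\in\cU$ and $\xi\in D_\infty$ we have $|e^{\scal{u}{\xi}}|\le1$. Hence there is $K_1$ such that
\[
|S(x,u)-S^0(x,u)|\le K_1(1+|x|)\qquad(u\in\cU,\ x\in\RR^d).
\]
The function $S^0(x,\cdot)$ is entire. With $\tau$ from Lemma~\ref{Lem:truncated}, choose $0<\epsilon\le\tau\wedge T$ such that
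\[
\epsilon\Big(K_1+\sup_{|z|\le2}|R^0(z)|\Big)\le1 .
\]
Put $t_1=T-\epsilon$ and $u_1=\psi(t_1)$. For $0\le s<\epsilon$ let $J(s,x)=(S-S^0)(x,\psi(t_1+s))$. This function is affine in $x$, and bounded and continuous in $s$.

For a complex parameter $\zeta$, consider the equation
\begin{equation}\label{Eq:forced}
\Theta(t,\zeta,x)=\zeta\scal{u_1}{x}+\int_0^t\big(S^0(x,\Gamma(s,\zeta))+J(s,x)\big)\,ds
\end{equation}
for a function $\Theta$ that is affine in $x$ with gradient $\Gamma$. It is an ordinary differential equation with locally Lipschitz right side. For $\zeta=1$ its unique solution on $[0,\epsilon)$ is $\phi(t_1+t)-\phi(t_1)+\scal{\psi(t_1+t)}{x}$. So it suffices to show that \eqref{Eq:forced} has a continuous solution on the closed interval $[0,\epsilon]$ when $\zeta=1$.

\emph{Step 1: a holomorphic representation.} Let $\eta=1/(2+2|u_1|)$ and
\[
G=\set{\zeta:-\eta<\Re\zeta<2,\ |\Im\zeta|<\eta},\qquad O=\set{\zeta:|\zeta|<\eta}.
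\]
Since $u_1\in\cU$, we have $\Re(\zeta\scal{u_1}{x})\le K+|x|$ for $\zeta\in G$ and $x\in E$. For $x\in E$ let $Y$ be as in Lemma~\ref{Lem:truncated}, and define
\[
g_x(t,\zeta)=\EE\Big[\exp\Big(\zeta\scal{u_1}{Y_t}+\int_0^tJ(t-s,Y_s)\,ds\Big)\Big]\qquad(0\le t\le\epsilon,\ \zeta\in G).
\]
By \eqref{Eq:expmoment} and $\epsilon K_1\le1$, the function $g_x$ is bounded and holomorphic in $\zeta$.

For $\zeta\in O$, the choice of $\epsilon$ ensures that \eqref{Eq:forced} has a solution on $[0,\epsilon]$ with $|\Gamma|\le2$, and this solution is holomorphic in $\zeta$. By It\^o's formula,
\[
s\mapsto\exp\Big(\Theta(t-s,\zeta,Y_s)+\int_0^sJ(t-r,Y_r)\,dr\Big)
\]
is a local martingale on $[0,t]$. It is dominated by $K\exp(3\sup_s|Y_s|)$, so it is a martingale, and
\begin{equation}\label{Eq:gTheta}
g_x(t,\zeta)=e^{\Theta(t,\zeta,x)}\qquad(x\in E)
\end{equation}
for $\zeta\in O$. By Vitali's theorem, $g_x$ is jointly continuous on $[0,\epsilon]\times G$.

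Put $g=\prod_jg_{x^j}$. For each $t$, the function $g(t,\cdot)$ has no zeros in $O$, so its zeros in $G$ are isolated. We shall show that there are none.

\emph{Step 2: continuation away from the zeros.} Let $t^*\in[0,\epsilon]$, and take a path in $G$ from $0$ to $\zeta^*$ on which $g(t^*,\cdot)\ne0$. Cover it by a finite chain of discs on whose closures $g(t,\cdot)\ne0$ for all $t$ in an interval $I$ that is a neighbourhood of $t^*$ in $[0,\epsilon]$. Continuing the functions $\log g_{x^j}(t,\cdot)$ along the chain, we continue
\[
\Theta(t,\zeta,x)=\sum_j\lambda_j(x)\log g_{x^j}(t,\zeta),
\]
and the continuation is jointly continuous in $(t,\zeta)$. By the identity theorem, \eqref{Eq:gTheta} persists, and so does the difference of \eqref{Eq:forced} at any two times in $I$. For $\zeta$ near $\zeta^*$ and $t\in I\setminus\set{\epsilon}$ we therefore have
\begin{equation}\label{Eq:H}
H(t,\zeta):=\frac{\partial_tg(t,\zeta)}{g(t,\zeta)}=\sum_j\big(S^0(x^j,\Gamma(t,\zeta))+J(t,x^j)\big).
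\end{equation}
After shrinking $I$ and the neighbourhood of $\zeta^*$, the right side is bounded and continuous. The left side does not depend on the chosen path.

\emph{Step 3: $H$ has no poles.} Fix $\zeta_1\in G$ and $t^*\in[0,\epsilon]$. Choose a closed disc $\Delta\subset G$ centred at $\zeta_1$ with $g(t^*,\cdot)\ne0$ on $\partial\Delta$. By Step~2 and compactness, there is a neighbourhood $I$ of $t^*$ such that, on $(I\setminus\set{\epsilon})\times\partial\Delta$, the function $g$ has no zeros, $\partial_tg$ is continuous, and $|H|\le K$. Let $t\in I\setminus\set{\epsilon}$. By Cauchy's formula, $\partial_tg(t,\cdot)$ exists and is holomorphic inside $\Delta$. So $H(t,\cdot)$ is meromorphic in a neighbourhood of $\Delta$.

Let $\zeta_0\in\Delta$ be a zero of $g(t,\cdot)$, and let $n_j\ge0$ be the order of vanishing of $g_{x^j}(t,\cdot)$ at $\zeta_0$. Put $\ell=\sum_jn_j\lambda_j$. Continue $\Theta(t,\cdot,x)$ along a path from $0$ that approaches $\zeta_0$ on a straight segment and avoids all other zeros. As $\zeta\to\zeta_0$ on this segment,
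\[
\Theta(t,\zeta,x)=\ell(x)\log|\zeta-\zeta_0|+O(1+|x|),\qquad\Gamma(t,\zeta)=\nabla\ell\,\log|\zeta-\zeta_0|+O(1).
\]
Each $g_x$ is bounded, so \eqref{Eq:gTheta} forces $\ell\ge0$ on $E$. Thus $-\nabla\ell\in\cB$, and $\scal{\nabla\ell}{\xi}\ge0$ for $\xi\in D_\infty$. It follows that $\Re\scal{\Gamma(t,\zeta)}{\xi}$ stays bounded above, uniformly over $\xi\in D_\infty$ with $|\xi|\le1$. The inequality $|e^z-1-z|\le|z|^2e^{\max(\Re z,0)}$ and \eqref{Eq:H} now give
\[
|H(t,\zeta)|\le K\big(1+|\Gamma(t,\zeta)|^2\big)=O\big(\log^2|\zeta-\zeta_0|\big)
\]
along the segment. So $\zeta_0$ is not a pole of $H(t,\cdot)$.

\emph{Step 4: conclusion.} By the maximum modulus principle, $|H(t,\cdot)|\le K$ on all of $\Delta$. Hence
\[
|\partial_tg(t,\zeta_1)|\le K|g(t,\zeta_1)|\qquad(t\in I\setminus\set{\epsilon}).
\]
By compactness of $[0,\epsilon]$, this holds with a single constant for all $t<\epsilon$. Since $g(0,\zeta_1)\ne0$, Gronwall's inequality and continuity give $g(t,\zeta_1)\ne0$ for all $t\in[0,\epsilon]$.

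So $g$ has no zeros on $[0,\epsilon]\times G$. As $G$ is convex, $\Theta$ extends to this set as a continuous function that is holomorphic in $\zeta$. It satisfies \eqref{Eq:forced} by the identity theorem. Since $1\in G$, the proof is complete.
\end{proof}

\begin{thm}\label{Thm:global}
For a locally affine process $X$ on $D$ the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is affine;
\item the parameter set of $X$ has recessive jumps;
\item $\sigma(u)=\infty$ for all $u\in\cU$.
\end{enumerate}
In particular, for every affine process the function $\Phi$ has no zeros. The transform formula \eqref{Eq:transform} and the Riccati equations \eqref{Eq:Riccati} hold for all $t\ge0$ and $u\in\cU$, and $\phi$ and $\psi$ are jointly continuous on each $\Rplus\times\cU_k$.
\end{thm}

\begin{proof}
By Theorem~\ref{Thm:main}, Proposition~\ref{Prop:transform} applies to $X$. Its part (iii) and Proposition~\ref{Prop:noexplosion} show that (b) implies (c). Its parts (i) and (ii) show that (c) implies (a).

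Suppose that (b) fails, and let $\ell$ be as in Lemma~\ref{Lem:counter}. Choose $x',x''\in D$ with $\ell(x')=0$ and $\ell(x'')=1$. For $-1\le s\le0$ put
\[
\Psi_t(x,s)=\int_Ds^{\ell(\xi)}\,p_t(x,d\xi),\qquad 0^0=1 .
\]
This is continuous in $s$. The level sets of $\ell$ are open and closed in $D$. So (i$'$) shows that, for small $t$, we have $\Psi_t(x',s)>0$ for all $s$, and $\Psi_t(x'',-1)<0$.

By Lemma~\ref{Lem:counter} there is $f\in C_c^\infty$ with $0\le f\le1$, supported in $\set{|\ell|<1/2}$, such that $\cA f(x'')>0$. Hence $\Psi_t(x'',0)\ge P_tf(x'')>0$ for small $t>0$. For such $t$ there is $s\in(-1,0)$ with $\Psi_t(x'',s)=0$. On $D$, the function $s^\ell$ is a nonzero multiple of $e_u$, where $u=(\log|s|+i\pi)\nabla\ell\in\cU$. Thus $P_te_u$ vanishes at $x''$ but not at $x'$. This is incompatible with \eqref{Eq:affine}, so (a) fails.

For the last assertion, weak continuity of the kernel implies that $(t,u)\mapsto P_te_u(x^j)$ is continuous on the convex set $\Rplus\times\cU_k$. Having no zeros, it has a continuous logarithm equal to $\scal{u}{x^j}$ at $t=0$. This logarithm is $\phi(t,u)+\scal{\psi(t,u)}{x^j}$.
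\end{proof}

We close with two consequences. The first is the analogue, for an arbitrary closed state space, of the characterization in \citep{Duffie2003}.

\begin{cor}\label{Cor:bijection}
Let $D$ be closed. Then \eqref{Eq:generator} defines a bijection between the transition kernels of affine processes on $D$ and the admissible parameter sets with recessive jumps. If no non-constant affine function maps $D$ into $\set{0,1,2,\dots}$, and in particular if $D$ is connected, then every admissible parameter set has recessive jumps and every locally affine process is affine.
\end{cor}

\begin{proof}
Combine Theorems~\ref{Thm:main} and~\ref{Thm:global} with Lemma~\ref{Lem:counter}.
\end{proof}

On cones, affine processes are usually defined through the real Laplace transform \citep{CFMT2011,CKMT2016}. The second consequence applies in particular to $S_d^+$ with an arbitrary diffusion coefficient.

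\begin{cor}
Let $D$ be a closed convex cone with nonempty interior that contains no line, and let $D^*$ be its dual cone. Suppose that $X$ satisfies (i$'$) and that, for all $t\ge0$ and $v\in-D^*$, the function $P_te_v$ is the exponential of a real affine function on $D$. Then \eqref{Eq:transform} and \eqref{Eq:Riccati} hold for all $t\ge0$ and all $u\in-D^*+i\RR^d$.
\end{cor}

\begin{proof}
Here $\cU=-D^*+i\RR^d$ has nonempty interior, and $|e_u|\le1$ on $D$ for $u\in\cU$. Let $Q=\set{u\in\cU:|u|\le\rho}$. By \eqref{Eq:Lambda}, the function $\theta(t,u,x)$ of \eqref{Eq:theta} is defined on $Q$ for small $t$. Both $P_te_u(x)$ and $e_u(x)e^{\theta(t,u,x)}$ are continuous on the convex set $Q$ and holomorphic in its interior. By hypothesis they agree for real $u$, so they agree on $Q$. Thus $X$ is locally affine. As $D$ is connected, Corollary~\ref{Cor:bijection} and Theorem~\ref{Thm:global} apply.
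\end{proof}

\end{document}
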